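\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\Rank}{\mathsf{rank}}
\newcommand{\Select}{\mathsf{select}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\begin{document}
\title{\Large Indexable Dictionaries with Optimal Redundancy,\\ with Applications to Prefix Sums and $k$-ary Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \emph{indexable dictionary} stores a set of $n$ keys from $\{0,\ldots,m-1\}$ so that we can test whether a key is present, find its rank if it is, and retrieve the $i$-th smallest key. Raman, Raman and Rao achieved constant query time in $\B(n,m)+o(n)+O(\lg\lg m)$ bits, where $\B(n,m)=\ceil{\lg\binom mn}$. For all $n\le m$, all $t\ge1$ and all word sizes $w\ge\lg m$, we achieve worst-case time $O(t)$ on the word RAM in
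\[
\B(n,m)+O(n/w^t+n^{1-\delta})
\]
bits, where $\delta>0$ is an absolute constant. The term $n/w^t$ is optimal up to a constant factor in $t$ whenever $m\ge2n$. There is no $\lg\lg m$ term, which settles the first open problem of their paper. We also obtain:
\begin{itemize}
\item the same trade-off for rank and select on bit-vectors, with the length of the vector in place of $n$;
\item the same trade-off for prefix sums and for $k$-ary cardinal trees, and
\item a constant-time indexable dictionary on the word RAM that occupies just $n\ceil{\lg m}$ bits, for all $n$ and $m$.
\end{itemize}
\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ keys from $[m]=\{0,\ldots,m-1\}$. An \emph{indexable dictionary} for $S$ answers two kinds of queries:
\begin{description}
\item[$\Rank(x)$] For $x\in S$, report how many keys of $S$ are smaller than $x$. For $x\notin S$, report $-1$.
\item[$\Select(i)$] For $1\le i\le n$, report the $i$-th smallest key of $S$.
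\end{description}
Any representation needs $\B(n,m)=\ceil{\lg\binom mn}$ bits in the worst case, and the space used beyond this is its \emph{redundancy}. Raman, Raman and Rao \cite{RRR} answered both queries in constant time on the word RAM with redundancy $o(n)+O(\lg\lg m)$, where the $o(n)$ term is roughly $n/\sqrt{\lg n}$. They eliminated the second term in the cell probe model, and asked whether this is possible on the RAM. To our knowledge, theirs is still the best bound stated for this problem (see the discussion in \cite{LZ}).

Several neighbouring problems have seen much progress. A \emph{fully indexable dictionary} (FID) stores a bit-vector of length $M$ and supports rank and select on both its zeros and its ones. P\u{a}tra\c{s}cu \cite{Pat} gave an FID with time $O(t)$ and redundancy $M/(\lg M/t)^t+\tilde O(M^{3/4})$, and P\u{a}tra\c{s}cu and Viola \cite{PV} proved a lower bound of $M/w^{O(t)}$ for word size $w$. Yu \cite{Yu} matched this bound for rank alone. His structure takes $M+M/(\lg M)^{\Omega(t)}+M^{1-\Omega(1)}$ bits on a RAM with $w=\Theta(\lg M)$, and the last term disappears in the cell probe model.

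For sparse sets with $m=n^{1+\Theta(1)}$, Liang and Zhou \cite{LZ} obtained redundancy $n/(\lg n/t)^{\Omega(t)}$ for $t\le\lg n/\lg\lg n$. Their time is $O(t)$ for $\Select$ alone, and $O(t+\lg\lg n)$ if rank is also required. They compute the rank of non-members too, for which the extra time is unavoidable \cite{PT}. For membership alone and polynomial universes, Hu et al.\ \cite{HLYZZ} reached redundancy $n^\epsilon$ in constant time.

It is natural to substitute P\u{a}tra\c{s}cu's FID into the construction of \cite{RRR}. This lowers the cost of the top level of that construction to about $n/(\lg n/t)^{\Omega(t)}$, but leaves three gaps. The hash functions still have to be stored. The bound does not improve when $w$ is much larger than $\lg n$, as it must be for large universes. Finally, a factor $t^{\Theta(t)}$ is lost. We close all three.

\subsection{Our results}

All our data structures are deterministic at query time, and all bounds are worst-case. On the RAM, lookup tables and hash functions are included in the space.

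\subsubsection{Indexable dictionaries}

Our main result (Theorem~\ref{thm:main}) is an indexable dictionary with time $O(t)$ and redundancy $O(n/w^t+n^{1-\delta})$, for all $n\le m$, $t\ge1$ and $w\ge\lg m$. In particular, for each constant $c$, constant time is possible in
\[
\B(n,m)+O(n/(\lg m)^c+n^{1-\delta})
\]
bits. This is $\B(n,m)+o(n)$ however large $m$ is, and so answers the question of \cite{RRR}.

We also show that $n\ceil{\lg m}$ bits always suffice for constant time on the RAM (Theorem~\ref{thm:small}). Fich and Miltersen \cite{FM} raised the corresponding question for membership, and it was answered in the cell probe model in \cite{RRR}. In that model we reduce the term $n^{1-\delta}$ to $\min\{w^3,n^\epsilon\}$, for any fixed $\epsilon>0$ (Theorem~\ref{thm:cell}).

\subsubsection{Fully indexable dictionaries and applications}

The main component is an FID with time $O(t)$ and redundancy $O(M/w^t+M^{1-\Omega(1)})$ (Theorem~\ref{thm:fid}). Compared with Yu's RAM structure, it supports select, compresses vectors of any density, and profits from any word size. The main theorem carries over to prefix sums and $k$-ary trees (Section~\ref{sec:app}). For $\Select$ alone it improves on \cite{LZ} when $t=(\lg n)^{1-o(1)}$, and needs no assumption on $m$.

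\subsubsection{Lower bounds}

We adapt the argument of \cite{PV} to show that, for every $m\ge2n$, answering $\Select$ with $t$ probes needs redundancy $n/w^{O(t)}-1$ (Theorem~\ref{thm:lower}). Hence, for $m\ge 2n$ and $n^{1-\delta}\le r\le n$, the optimal query time of an indexable dictionary with redundancy $O(r)$ is
\[
\Theta\!\left(1+\frac{\lg(n/r)}{\lg w}\right).
\]
We do not determine the optimal time on the RAM for smaller $r$. Also, our representations are shown to exist by a probabilistic argument, and we make no claim about preprocessing time.

\subsection{Techniques used}

As in \cite{RRR}, keys are placed in buckets according to their most significant bits, and repeated bucketing pays for the search inside a bucket. The new ingredient here is a hash function that can be named in $O(\lg c)$ bits for a bucket of $c$ keys, whatever the length of the keys.

The bucket sizes are kept in an FID. Like those of \cite{Pat,Yu}, it is based on a tree of counts, but we encode the tree differently. Each node hashes a short window of one common bit string and feeds the result to a \emph{sampler}. We choose the string so that every sampler outputs the true counts. Storing information in hashed, overlapping windows goes back to trellis source coding \cite{VO}. It is the basis of the \textsc{Consensus} technique of Lehmann et al.\ \cite{LSWZ}, which Rosch and Ziegler \cite{RZ} combine with a sampler to store static functions. We prove a version that needs only pairwise independence and allows each window to be misplaced by $O(w)$ bits. As a result, our samplers need not be invertible, and addresses need not be computed exactly.

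When the counts are short, we sample them with a threshold circuit evaluated inside a word. When they are long, we use Yu's idea \cite{Yu} of first revealing a short summary that makes the prefix sums almost independent. In place of his tensor decomposition, we treat the remaining dependence in the manner of coupling from the past \cite{PW}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects tools. Section~\ref{sec:small} gives the dictionary used for single buckets, and Section~\ref{sec:fid} gives the FID. They are combined in Section~\ref{sec:main}. Sections~\ref{sec:cell}, \ref{sec:app} and~\ref{sec:lower} contain the cell probe result, the applications and the lower bound. Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

The RAM has words of $w\ge\max\{2,\lg m\}$ bits, with unit-cost addition, subtraction, multiplication, integer division, shifts and Boolean operations. It can work with $O(w)$-bit numbers in constant time, so constant factors in the word size do not matter. As in \cite{RRR}, the query algorithm knows $n$ and $m$, and can compute $\floor{\lg x}$ in constant time by the method of \cite{FW}, whose constants depend only on $w$.

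Positions in a bit-vector start at $0$. For $b\in\{0,1\}$, $\Rank_b(i)$ is the number of $b$'s before position $i$, and $\Select_b(i)$ is the position of the $i$-th $b$. These are the FID operations.

\begin{lemma}\label{lem:known}
The following are known.
\begin{enumerate}
\item[(a)] A bit-vector of length $M$ has a constant-time FID of $O(M)$ bits, including its tables \cite{Jac,Clark}.
\item[(b)] For $c\ge2$ keys from $[2^\ell]$, there is a structure of $O(c\lg(c\ell))$ bits that maps each of these keys to its rank in constant time \cite{FKS}.
\item[(c)] Any $w^{O(1)}$ integers of $O(w)$ bits can be stored in $O(1)$ words each, so that the number of them below a given value is found in constant time (a fusion tree of constant height) \cite{FW}.
\item[(d)] For $\Lambda,W=O(w)$, there is a family of functions $\{0,1\}^\Lambda\to\{0,1\}^W$ with uniform, pairwise independent values, whose members take $O(w)$ bits and are evaluated in constant time \cite{Dietz}.
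\item[(e)] Iterated addition and iterated multiplication of integers have threshold circuits of constant depth and polynomial size \cite{HAB}.
\end{enumerate}
\end{lemma}

Here a threshold gate tests whether at least a given number of its inputs are $1$, possibly negating the result, and the size of a circuit counts its inputs, gates and wires. We also use two facts from probability. The largest point probability of a binomial variable with standard deviation $\sigma$ is $\Theta(1/(1+\sigma))$. Chernoff bounds hold for hypergeometric as well as binomial variables \cite{Hoe}.

The next two lemmas use standard methods; compare \cite{FW} and \cite{RT}, respectively.

\begin{lemma}\label{lem:circuit}
For each constant $D$ there is an $\epsilon>0$ such that any threshold circuit of depth $D$ and size at most $w^\epsilon$ can be evaluated in constant time from $O(1)$ stored words.
\end{lemma}
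\begin{proof}
Arrange the circuit in layers of $s$ gates each, with input bits $x_0,\ldots,x_{s-1}$ packed in a word. Put $b=s+2$. Multiplying by $\sum_{i<s}2^{i(b-1)}$ and masking gives $x=\sum_i x_i2^{ib}$.

Suppose that gate $g\in[s]$ of the next layer reads the bits indexed by $A_g$ and has threshold $\theta_g\le s+1$. Multiply $x$ by $\sum_g\sum_{i\in A_g}2^{(2sg+s-1-i)b}$. No $b$-bit field of the product exceeds $s$, and field $2sg+s-1$ holds $\sum_{i\in A_g}x_i$. Add $2^{b-1}-\theta_g$ to this field, for all $g$ at once. Its top bit is then the outcome of the test. A shift, a mask and an exclusive-or give the outputs of the layer in the same form as $x$, with $2sb$ in place of $b$.

After the last layer, multiplying by $\sum_i2^{i+(s-1-i)b}$ packs the outputs into field $s-1$. All the numbers involved have $s^{O(D)}$ bits.
\end{proof}

\begin{lemma}\label{lem:approx}
Threshold circuits of constant depth and size $k^{O(1)}$ can compute, with additive error $2^{-k}$, both $\ln x!$ for integers $0\le x<2^k$ and $e^{-\xi}$ for $O(k)$-bit fixed-point numbers $\xi\ge0$.
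\end{lemma}
\begin{proof}
Let $u=x+1\in[2^i,2^{i+1})$ and $u_0=3\cdot2^{i-1}$, so that $|u-u_0|\le u_0/3$. In the Taylor series of $\ln\Gamma(u)=\ln x!$ at $u_0$, the term of degree $j\ge2$ has absolute value
\[
\frac{|u-u_0|^j}{j}\sum_{l\ge0}(u_0+l)^{-j}\le u_03^{-j}.
\]
Thus $O(k)$ terms suffice. We hard-wire one polynomial for each $i$, with coefficients of $O(k^2)$ bits, and evaluate it by Lemma~\ref{lem:known}(e). For $e^{-\xi}$ we output $0$ if $\xi>k$, and otherwise use $O(k)$ terms of the exponential series.
\end{proof}

\section{Removing the $\lg\lg m$ term}\label{sec:small}

In this section we store $c$ keys from $[2^\ell]$, where $\ell\le w$. The query algorithm is given only $c$, $\ell$ and the place where the representation starts.

The $\lg\lg m$ term of \cite{RRR} is the cost of a hash function that shrinks the universe. If $c$ is tiny compared with $\ell$, it is enough to shrink the keys to about $\ell/c$ bits, since they then fit together in $O(1)$ words. This observation underlies the cell probe result of \cite{RRR}, but the function used there appears hard to evaluate on a RAM. We use a single division.

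\begin{lemma}\label{lem:mod}
Let $c\ge2$, $\ell\ge32c^2$ and $s=\floor{\ell/c}$. For any $c$ keys from $[2^\ell]$, there is an $a\in\{1,\ldots,4c^3\}$ such that the keys are distinct modulo $2^s-a$.
\end{lemma}
\begin{proof}
Put $A=4c^3$ and $y=2^s-A$. Note that $s\ge32c\ge2\lg A+2$. Suppose that each of the moduli $y,\ldots,y+A-1$ divides the difference of two keys. Then their least common multiple $L$ divides the product of all $\binom c2$ differences, so $L<2^{\ell c^2}$. On the other hand,
\[
\sum_{i=0}^{A-1}\binom{A-1}{i}\frac{(-1)^i}{y+i}=\frac{(A-1)!}{y(y+1)\cdots(y+A-1)},
\]
so $L$ times the right-hand side is a positive integer. Hence $L\ge(y/A)^A\ge2^{sA/2}\ge2^{\ell c^2}$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:base}
Any $c\ge1$ keys from $[2^\ell]$ have a constant-time indexable dictionary of $c\ell+O(c\lg c)$ bits.
\end{lemma}
\begin{proof}
Assume $c\ge2$. If $\ell<32c^2$, store the sorted keys and the structure of Lemma~\ref{lem:known}(b), which takes $O(c\lg c)$ bits. A proposed rank is checked against the sorted array.

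Otherwise, store the number $a$ of Lemma~\ref{lem:mod} and divide each key by $2^s-a$. List the remainders in fields of $s+1$ bits and the quotients in fields of $\ell-s+1$ bits, both in the order of the keys. This takes $c(\ell+2)+O(\lg c)$ bits, and $\Select$ is immediate.

For $\Rank(x)$, let $\rho=x\bmod(2^s-a)$ and $I=(2^{c(s+1)}-1)/(2^{s+1}-1)$. The list of remainders has at most $2\ell$ bits. Take its exclusive-or with $\rho I$ and subtract the result from $2^sI$. The top bit of a field is now set exactly when that field held $\rho$. There is at most one such field. We locate it and compare the quotients.
\end{proof}

We now iterate the bucketing step of \cite[Section 3]{RRR}.

\begin{theorem}\label{thm:small}
Any $c$ keys from $[2^\ell]$ have a constant-time indexable dictionary of $c\ell$ bits on the word RAM, with no tables stored outside these bits.
\end{theorem}
\begin{proof}
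Call an integer $\beta$ \emph{achievable} if, for some constant $C$, constant time is always possible in $c(\ell+\beta\floor{\lg c}+C)$ bits. By Lemma~\ref{lem:base}, some positive integer is achievable. We show that if $\beta\ge0$ is achievable, then so is $\beta-1$.

Split the keys into buckets by their top $b=\floor{\lg c}$ bits, and delete these bits. Write the bucket sizes in unary, and store this vector of at most $2c$ bits by Lemma~\ref{lem:known}(a). In constant time it gives the number of keys before a given bucket, and the bucket of the $i$-th key. A bucket with $c_i$ keys can be represented in $c_i(\ell-b+\beta b+C)$ bits, and we pad it to exactly this length. Its starting point is then determined by the number of keys before it. Each query reduces to a query in one bucket, and the space is $c(\ell+(\beta-1)b+O(1))$.

After a constant number of steps we find that $-1$ is achievable. This gives at most $c\ell$ bits once $c$ exceeds a constant. For smaller $c$, use a sorted array.
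\end{proof}

\section{Fully indexable dictionaries from overlapping windows}\label{sec:fid}

We first prove the coding lemma, and then apply it to blocks of a bit-vector. The blocks are put together in Theorem~\ref{thm:fid}.

\subsection{Overlapping windows}

A \emph{constraint} consists of an integer \emph{address} $a_i\ge0$ and a nonempty set $E_i\subseteq\{0,1\}^W$. Its \emph{cost} is $\kappa_i=\lg(2^W/|E_i|)$. A system of constraints has \emph{excess} $\Gamma$ if, for all $x\le x'$, the constraints with addresses in $[x,x']$ have total cost at most $x'-x+\Gamma$.

\begin{lemma}\label{lem:window}
Consider $T$ constraints with excess $\Gamma$, and a set $G\subseteq E_1\times\cdots\times E_T$ that contains at least half of all the tuples. Let $\Lambda\ge\Gamma+2\lg T+w+5$, and draw $f_1,\ldots,f_T:\{0,1\}^\Lambda\to\{0,1\}^W$ independently from a pairwise independent family. With probability at least $1-2^{-w}$, there is a string $z$ of $\max_ia_i+\Lambda$ bits such that
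\[
(f_1(z_1),\ldots,f_T(z_T))\in G,
\]
where the \emph{window} $z_i$ consists of the bits of $z$ in positions $[a_i,a_i+\Lambda)$.
\end{lemma}
\begin{proof}
Let $Z$ be the number of strings of this length, let $X$ be the number that succeed, and put $p=\prod_i2^{-\kappa_i}$. Then $\mathbb E X\ge Zp/2$.

For two strings $z,z'$, let $I=\{i:z_i=z_i'\}$. If $I$ is empty, their successes are independent. In any case, both succeed with probability at most $p^2\prod_{i\in I}2^{\kappa_i}$. Therefore
\[
\operatorname{Var}X\le Z^2p^2\;\mathbb E_{z,z'}\Big[\mathbf 1_{I\ne\emptyset}\prod_{i\in I}2^{\kappa_i}\Big],
\]
where $z$ and $z'$ are uniform and independent.

Split the union of the windows indexed by $I$ into maximal intervals. Each has the form $F=[a_i,a_j+\Lambda)$, so there are at most $T^2$ possible intervals. The constraints whose windows lie in $F$ cost at most $|F|-\Lambda+\Gamma$ in total. The strings agree on a given family of disjoint intervals with probability $\prod_F2^{-|F|}$. Summing over the nonempty families, the expectation above is at most
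\[
(1+2^{\Gamma-\Lambda})^{T^2}-1\le2^{-w-4}.
\]
Chebyshev's inequality gives $\Pr[X=0]\le2^{-w-2}$.
\end{proof}

\subsection{Representing a block}

Let $\gamma\le1/3$ be a small positive constant, to be fixed in Section~\ref{sec:short}. Assume that $w$ exceeds a sufficiently large constant, and put $d=\floor{w^{\gamma/2}}$.

\begin{lemma}\label{lem:block}
Let $N=d^h\le2^w$, where $h\ge1$. There are tables of $N^{O(1)}$ words, depending only on $N$ and $w$, and a distribution on \emph{seeds} of $O(N)$ words, with the following property. Fix a bit-vector of length $N$ with $c$ ones. With probability at least $1-2^{-w}$ over the seed, there is a string of $\lg\binom Nc+O(w)$ bits which, together with $c$, the seed and the tables, supports the FID operations in $O(h)$ time.
\end{lemma}

The proof occupies this subsection and the next two. Build a complete $d$-ary tree whose leaves are the $N$ bits. An internal node $v$ has \emph{type} $(L,c)$ if each of its children covers $L$ bits and $v$ covers $c$ ones. Let $c_j$ be the number of ones under its $j$-th child $v_j$. The \emph{label} of $v$ is the vector $y$ with $y_j=c_1+\cdots+c_j$, so that $y_0=0$ and $y_d=c$. Put
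\[
P(y)=\prod_{j=1}^d\binom L{c_j}\Big/\binom{dL}c,\qquad \iota(v)=\lg\frac1{P(y)}.
\]
For each type, $P$ is a probability distribution on labels. The sum of $\iota$ over the subtree of $v$ telescopes to $\lg\binom{dL}c$.

Let $\alpha(v)$ be the sum of $\iota$ over the internal nodes that precede $v$ in preorder. Then $\alpha(v_j)=\alpha(v)+o_j$, where the \emph{offset} $o_j$ is
\[
o_j=\lg\binom{dL}c-\sum_{i=j}^d\lg\binom L{c_i}\ \ge\ 0.
\]
The query algorithm uses nonnegative integers $\tilde o_j=o_j+O(1)$, which depend only on the type, the label and $j$. Define $a(\mathrm{root})=0$ and $a(v_j)=a(v)+\tilde o_j$. As $h\le w$, we have $|a(v)-\alpha(v)|=O(w)$ at every node.

Fix $W=\Theta(w)$. We will give each internal node $v$ a list of $O(d)$ constraints, determined by the bit-vector, with the following properties.
\begin{enumerate}
\item[(P1)] Each constraint costs $O(w)$.
\item[(P2)] The constraints of $v$ are assigned consecutive real intervals, called \emph{slots}, that start at $\alpha(v)$ and have total length at most $\iota(v)$. A constraint whose slot is $[\alpha(v)+x,\alpha(v)+x')$ has cost at most $x'-x+O(1/N)$ and address $a(v)+x+O(1)\ge0$.
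\item[(P3)] Suppose that $f_i(z_i)\in E_i$ for every constraint $i$. Then a query that knows $a(v)$ and the type of $v$ can find the child $v_j$ it must visit, together with $y_{j-1}$, $y_j$ and $\tilde o_j$.
\end{enumerate}
We will also give a set $G$, as in Lemma~\ref{lem:window}, for which the steps (P3) take $O(h)$ time in total on every root-to-leaf path.

These properties imply Lemma~\ref{lem:block}. There are $O(N)$ constraints, and their slots are disjoint. Consider those with addresses in $[x,x']$. Their slots start in $[x-O(w),x'+O(w)]$, so all but the last of these slots have total length at most $x'-x+O(w)$. The last constraint costs $O(w)$, and the $O(1/N)$ terms add up to $O(1)$. The excess is thus $O(w)$, and we may take $\Lambda=O(w)$.

The seed consists of one function from Lemma~\ref{lem:known}(d) for each node and each place in its list. No address exceeds $\alpha$ at the end of the preorder by more than $O(w)$, so Lemma~\ref{lem:window} gives a string of the required length. A query descends from the root. The numbers $y_{j-1}$ and $y_j$ give the type of the child, and the numbers of ones and zeros to its left.

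\subsection{Short counts}\label{sec:short}

Suppose that $\lg N\le w^\gamma$. Put $\eta=\ceil{\lg(N+1)}$ and $k=d\eta+1=O(w^{3\gamma/2})$.

\begin{lemma}\label{lem:sampler}
For each type there is a threshold circuit of constant depth and size $k^{O(1)}$ which, given uniform random bits, outputs each label $y$ with probability at least $(1-1/N)P(y)+2^{-k}$.
\end{lemma}
\begin{proof}
We first sample $P$ to within statistical distance $2^{-k}$. Assume $0<c<dL$, as otherwise there is only one label. Let $p=c/(dL)$, let $\pi$ be the binomial distribution with parameters $L$ and $p$, and let $\sigma^2=1+Lp(1-p)$. The largest value $\pi^*$ of $\pi$ is $O(1/\sigma)$. Below, $C$ is a large constant.

To sample $\pi$, draw $x$ uniformly from an interval of $O(k\sigma)$ integers, and accept it with probability $\pi(x)/\pi^*$. The length of the interval is a power of two, and it contains all integers within $Ck\sigma$ of $Lp$. It therefore misses only $2^{-\Omega(Ck)}$ of the mass of $\pi$, and a trial succeeds with probability $\Omega(1/k)$. Run $O(k^2)$ trials in parallel and take the first success.

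To sample $P$, draw $c_1,\ldots,c_{d-1}$ from $\pi$, set $c_d=c-\sum_{j<d}c_j$, and accept with probability $\pi(c_d)/\pi^*$. With exact samples from $\pi$, an accepted vector has distribution $P$. A trial succeeds with probability $\Pr[\mathrm{Bin}(dL,p)=c]/\pi^*$. This is $\Omega(1/\sqrt d)$, because $c$ is a mode of that binomial and its variance is less than $d\sigma^2$. Run $O(kd)$ trials in parallel and take the first success.

For $0\le x\le L$ we have $\pi(x)/\pi^*=e^{-\xi}$, where $\xi$ is $\ln x!+\ln(L-x)!$ plus an affine function of $x$ that depends only on the type. By Lemma~\ref{lem:approx}, each biased coin can be simulated with error $2^{-Ck}$. There are $k^{O(1)}$ coins and trials, so suitable constants make the total error at most $2^{-k}$.

Finally, with probability $2^{-\eta}$, discard the sample and output uniform $\eta$-bit numbers as $y_1,\ldots,y_{d-1}$. Each label now has probability at least $(1-2^{-\eta})P(y)-2^{-k}+2^{-d\eta}$, which gives the claim.
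\end{proof}

Extend this circuit so that it also takes the query as input, and outputs $j$, $y_{j-1}$, $y_j$ and $\tilde o_j$. For $\Select_b$, the index $j$ is found by $d$ parallel comparisons. The offset is computed from $y$ by Lemma~\ref{lem:approx}. The depth remains an absolute constant and the size remains $k^{O(1)}$. We fix $\gamma$ so that Lemma~\ref{lem:circuit} applies. The tables hold one circuit for each of the $O(N^2)$ types.

A node $v$ gets a single constraint, with address $a(v)$ and a slot of length $\iota(v)$. Its set $E$ consists of the $W$-bit strings whose leading bits make the sampler produce the true label. The cost is at most $\min\{k,\iota(v)+O(1/N)\}$. Thus (P1)--(P3) hold, with constant time per node, and we let $G$ contain all tuples.

\subsection{Long counts}

Suppose now that $\lg N>w^\gamma$. A label need not fit in a word, but we have $w^{O(d)}\le N$, and we can make free use of tables.

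Any distribution $\pi$ on at most $N+1$ outcomes can be sampled approximately by reading a random entry of a table of size $Q$, where $Q\in[N^4,2N^4)$ is a power of two. Give each outcome $x$ at least $\floor{(1-N^{-2})Q\pi(x)}+1$ entries. The resulting distribution $\tilde\pi$ satisfies
\begin{equation}\label{eq:table}
\max\{(1-N^{-2})\pi(x),\,1/Q\}\ \le\ \tilde\pi(x)\ \le\ \pi(x)+N^{-2}.
\end{equation}

Fix a type $(L,c)$, and put
\[
\mu=c/d,\qquad \sigma=\sqrt{1+\min\{\mu,L-\mu\}},\qquad s=\max\{1,\floor{\sigma/w^5}\}.
\]
A label is \emph{typical} if $|c_j-\mu|\le w^2\sigma$ for all $j$. Under $P$, each $c_j$ is hypergeometric. A Chernoff bound, applied to the ones or the zeros according to which are fewer, shows that every other label has $P(y)\le2^{-\Omega(w^2)}$.

The \emph{box} of $y$ is $Y=(\floor{y_1/s},\ldots,\floor{y_{d-1}/s})$. A box is \emph{regular} if it contains a typical label. Each coordinate of a regular box has $O(dw^2\sigma/s)=w^{O(1)}$ possible values, so there are at most $N$ regular boxes, and we number them.

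The first constraint of a node, its \emph{header}, has address $a(v)$. Its hash value is passed to a table that samples the box of a label drawn from $P$, with all irregular boxes merged into one outcome. The constraint requires the correct outcome. By \eqref{eq:table}, it costs $O(\lg N)=O(w)$. There are three cases.

\paragraph{Irregular boxes.}
Here $\iota(v)=\Omega(w^2)$. We form a record of $O(d)$ words. It contains all $y_j$ and $\tilde o_j$, and the structures of Lemma~\ref{lem:known}(c) for the numbers $(d+1)y_j+j$ and for the numbers $(d+1)(jL-y_j)+j$. These structures find the child needed by $\Select_1$ and $\Select_0$.

Each word of the record becomes a constraint of cost $w$, which requires the hash value to begin with that word. The header and these constraints get slots of one fixed integer length $O(w)$, and addresses spaced by the same amount. The total length is $O(dw)\le\iota(v)$, and (P3) takes constant time.

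\paragraph{Regular boxes with $s=1$.}
The header determines the label, and its slot has length $\iota(v)$. One table lookup completes (P3).

\paragraph{Regular boxes with $s>1$.}
Now $\sigma\ge2w^5$. All $s^{d-1}$ integer vectors in the box satisfy $|c_j-\mu|\le2w^2\sigma$, while $\min\{\mu,L-\mu\}=\sigma^2-1$. So they are all valid labels, and $c_j$ and $L-c_j$ exceed $2s$.

Let $\lambda=\lg((L-\mu)/\mu)$. For $|x-\mu|\le2w^2\sigma$ we have
\[
\lg\binom L{x+1}-\lg\binom Lx=\lg\frac{L-x}{x+1}=\lambda+O(w^2/\sigma).
\]
Two labels $y,y'$ in the box have $|c_i-c'_i|<2s$, and $dsw^2/\sigma\le w^{-2}$. Hence, for every $j$,
\begin{equation}\label{eq:smooth}
\sum_{i\le j}\left(\lg\binom L{c_i}-\lg\binom L{c'_i}\right)=\lambda(y_j-y'_j)+O(w^{-2}).
\end{equation}
Taking $j=d$ shows that $P$ is constant on the box up to a factor $1+O(w^{-2})$. It also follows from \eqref{eq:smooth} that the type, $Y$, $j$ and $y_{j-1}$ determine $o_j$ to within $O(1)$. We tabulate $\tilde o_j$ accordingly.

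The probability $P(y)$ is a product of factors that involve consecutive coordinates. Conditioned on the box, $y_1,\ldots,y_{d-1}$ is therefore a Markov chain. Its transition probabilities satisfy $q_j(y_j\mid y_{j-1})=(1+O(w^{-2}))/s$. Let $\theta$ be the power of two in $[1/w,2/w)$. We can write
\[
q_j(\,\cdot\mid y_{j-1})=(1-\theta)\,u_j+\theta\,r_j(\,\cdot\mid y_{j-1}),
\]
where $u_j$ is uniform on the $s$ possible values of $y_j$, and $r_j$ is a distribution whose point probabilities are at most $2/s$.

We add one constraint for each $j=1,\ldots,d-1$. Call its hash value \emph{slow} if the first $\lg(1/\theta)$ bits are zero, and \emph{fast} otherwise. The following bits index a sampling table, for $u_j$ if the value is fast and for $r_j(\cdot\mid y_{j-1})$ if it is slow. The set $E$ consists of the values that produce the true $y_j$ from the true $y_{j-1}$. By \eqref{eq:table}, $E$ has density at least $(1-N^{-2})q_j(y_j\mid y_{j-1})\ge1/(2s)$, and its slow part has density at most $3\theta/s$. So at most a fraction $12/w$ of $E$ is slow.

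Give the header a slot of length $\lg(1/P(Y))$, where $P(Y)$ is the mass of the box. Give constraint $j$ a slot of length $\lg(1/q_j(y_j\mid y_{j-1}))$. These lengths add up to $\iota(v)$. Slot $j$ starts at
\[
\alpha(v)+\lg(1/P(Y))+(j-1)\lg s+O(1),
\]
so its address relative to $a(v)$ can be tabulated from the type, $Y$ and $j$. This gives (P1) and (P2).

To recover $y_j$, inspect the hash values of constraints $j,j-1,\ldots$ until a fast one is found or $y_0=0$ is reached. A fast value yields its coordinate without reference to the previous one, and from there we decode forwards.

For $\Select_b$, a table gives the child that the query would visit under one fixed label $y'$ in the box. Since $|y_j-y'_j|<s$ and each child has more than $2s$ ones and $2s$ zeros, the true child is that one or a neighbour. Thus (P3) needs $O(1)$ coordinates of $y$. It takes time proportional to one plus the number of slow values at $v$.

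\paragraph{The set $G$.}
Let $G$ consist of the tuples in which every root-to-leaf path has fewer than $h$ slow values. For these tuples a query takes $O(h)$ time. A path has at most $dh$ constraints that can be slow. In a uniform tuple from $\prod_iE_i$, the probability that at least $h$ of them are slow is at most
\[
\binom{dh}h(12/w)^h\le(12ed/w)^h\le(2d)^{-h}.
\]
There are $d^h$ paths, so $G$ contains at least half of the tuples.

Every table is indexed by $O(1)$ quantities, each with $N^{O(1)}$ possible values. This completes the proof of Lemma~\ref{lem:block}.\qed

\subsection{Combining the blocks}

\begin{theorem}\label{thm:fid}
There is a constant $\delta_0>0$ with the following property. Let $w\ge\lg M$, and let $K$ be an integer with $1\le K\le M^{\delta_0}$. Every bit-vector of length $M$ with $n$ ones has an FID of $\B(n,M)+O(M/K)$ bits with query time $O(1+\lg K/\lg w)$.
\end{theorem}
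\begin{proof}
By Lemma~\ref{lem:known}(a), we may assume that $M$ is large. Increase $K$ to $\ceil{\lg M}$ if it is smaller, and then use only $\min\{w,K\}$ bits of each word. Neither change affects the claimed time, so we may assume $\lg M\le w\le K$.

Let $N=d^h$ be the least power of $d$ that is at least $K^4$. Then $N\le K^5$ and $h=O(\lg K/\lg w)$. Cut the vector into blocks of length $N$, and store explicit answers for the incomplete last block. There are fewer than $2^w$ blocks, so a single seed works for all of them in Lemma~\ref{lem:block}. The seed, the tables, the parameters and the last block take $K^{O(1)}$ bits. This is $O(M/K)$ if $\delta_0$ is small enough.

If the $i$-th block has $n_i$ ones, then $\prod_i\binom N{n_i}\le\binom Mn$. So the strings for the blocks take $\B(n,M)+O(wM/N)$ bits. For each block we also store a pointer to its string, its number of ones, and the number of ones before it. The overhead is $O(wM/N)=O(M/K)$, and $\Rank_b$ reduces to a query in one block.

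For $\Select_b$ we use sampling, as in \cite{Clark}. Divide the occurrences of $b$ into groups of $K^2$, and store the first and last position of each group. If a group spans more than $K^4$ positions, store a pointer to a list of all its members. This takes $O(wM/K^2+(M/K^4)K^2w)=O(M/K)$ bits. Any other group meets at most two blocks, and the stored counts tell us which one to query.
\end{proof}

\section{Obtaining the optimal lower-order term}\label{sec:main}

The following reduction is that of \cite[Section 4.2]{RRR}, with a variable number of buckets and with Theorem~\ref{thm:small} inside each bucket.

\begin{lemma}\label{lem:reduce}
For integers $1\le K\le n\le m$, there is an $M$ with $n\le M\le\min\{m,4nK\}$ for which the following holds. Suppose that bit-vectors of length $M$ with $n$ ones have an FID with redundancy $r$ and time $\tau$. Then $n$-subsets of $[m]$ have an indexable dictionary with redundancy $r+O(n/K+\lg n)$ and time $O(\tau)$.
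\end{lemma}
\begin{proof}
Store $K$ in $O(\lg n)$ bits. If $m\le4nK$, take $M=m$ and store the characteristic vector of $S$.

Otherwise, let $\ell$ be the largest integer with $2^\ell nK\le m$. The query algorithm can compute $\ell$, so we do not store it. Put the key $x$ in bucket $\floor{x/2^\ell}$. There are $R=\ceil{m/2^\ell}\le2nK$ buckets. For each bucket in turn, write a one for each of its keys and then a zero. Store this vector of length $M=R+n$ in the FID. The number of keys before bucket $i\ge1$ is $\rho_i=\Select_0(i)-i+1$, and $\rho_0=0$. The $j$-th key lies in bucket $\Select_1(j)-j+1$.

Store the low $\ell$ bits of the keys in each bucket by Theorem~\ref{thm:small}, using exactly $\ell$ bits per key. Bucket $i$ then starts at bit $\ell\rho_i$ of an array of $n\ell$ bits, and holds $\rho_{i+1}-\rho_i$ keys. Each query needs $O(1)$ FID operations and one query in a bucket. Finally,
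\[
\lg\binom Mn+n\ell-\lg\binom mn\le n\lg\frac{M2^\ell}{m-n}\le n\lg\frac{m+(n+1)2^\ell}{m-n}=O(n/K).\qedhere
\]
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
There is a constant $\delta>0$ such that, for all $1\le n\le m$, $t\ge1$ and $w\ge\lg m$, every $n$-subset of $[m]$ has an indexable dictionary of
\[
\B(n,m)+O(n/w^t+n^{1-\delta})
\]
bits that supports $\Rank$ and $\Select$ in $O(t)$ time on the word RAM.
\end{theorem}
\begin{proof}
Let $\delta=\delta_0/2$ and $K=\floor{\min\{w^t,n^\delta\}}$. Apply Lemma~\ref{lem:reduce}, using the FID of Theorem~\ref{thm:fid} with $K^2$ in place of $K$. This is allowed because $K^2\le M^{\delta_0}$. The redundancy is $O(M/K^2+n/K+\lg n)=O(n/K)$, and the time is $O(1+\lg K/\lg w)=O(t)$.
\end{proof}

\section{Smaller redundancy in the cell probe model}\label{sec:cell}

In the cell probe model only memory accesses are charged, so tables that do not depend on $S$ are free. This lets us use much longer blocks.

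\begin{theorem}\label{thm:cell}
Fix $\epsilon>0$. For all $1\le n\le m$, $t\ge1$ and $w\ge\lg m$, there is an indexable dictionary in the cell probe model with $O(t)$ probes and $\B(n,m)+O(n/w^t+\min\{w^3,n^\epsilon\})$ bits.
\end{theorem}
\begin{proof}
If $n$ is bounded or $w^t\le n^\delta$, use Theorem~\ref{thm:main}. Otherwise $t=\Omega(\lg n/\lg w)$. Apply Lemma~\ref{lem:reduce} with $K=n$, so that $M\le4n^2$. We work with the word size $\omega=\min\{w,\floor{n^{\epsilon/3}}\}\ge\lg M$ and the corresponding degree $d$.

Using the base-$d$ expansion of $M$, cut the vector into $O(d\omega)$ blocks whose lengths are powers of $d$. Store the blocks of length one explicitly, and the others by Lemma~\ref{lem:block}. For a block of length $N$, a random seed fails with probability at most $1/2$. Hence some fixed list of $N+1$ seeds contains a good seed for each of the $2^N$ possible blocks. This list is part of the query algorithm, and the block stores an index into it.

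Each block has $O(\omega)$ bits of overhead, including its pointer, its counts, and its share of the structures of Lemma~\ref{lem:known}(c) that find the block for a query. The redundancy is $O(\omega^3)$. The number of probes is $O(1+\lg M/\lg\omega)=O(t)$.
\end{proof}

\section{Extensions and applications}\label{sec:app}

The reductions in this section are those of \cite[Section 6]{RRR}.

\begin{corollary}
Let $w\ge\lg(m+n)$ and $t\ge1$. A sequence of $n$ nonnegative integers with sum $m$ can be stored in $\B(n,m+n)+O(n/w^t+n^{1-\delta})$ bits so that any prefix sum is found in $O(t)$ time.
\end{corollary}
\begin{proof}
If the sequence is $x_1,\ldots,x_n$, store the set $\{x_1+\cdots+x_i+i-1:1\le i\le n\}\subseteq[m+n]$. The $i$-th prefix sum is $\Select(i)-i+1$.
\end{proof}

In a \emph{$k$-ary cardinal tree}, the edges from a node to its children carry distinct labels from $[k]$. Representing such a tree on $n$ nodes needs $\mathcal C(n,k)=\ceil{\lg(\binom{kn+1}n/(kn+1))}$ bits.

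\begin{corollary}
Let $w\ge\lg(kn)$ and $t\ge1$. A $k$-ary cardinal tree on $n\ge2$ nodes can be stored in $\mathcal C(n,k)+O(n/w^t+n^{1-\delta})$ bits so that the following are found in $O(t)$ time: the parent of a node, its child with a given label, its $i$-th child, its degree, and its position among its siblings.
\end{corollary}
\begin{proof}
Number the nodes $0,\ldots,n-1$ in level order. Apply Theorem~\ref{thm:main} to the $n-1$ keys $xk+j\in[kn]$ such that node $x$ has an edge labelled $j$. We have $\B(n-1,kn)\le\mathcal C(n,k)+\lg n+1$. The child of $x$ labelled $j$, if it exists, is $\Rank(xk+j)+1$. The parent of $x>0$ is $\floor{\Select(x)/k}$.

Let $F(x)$ be the number of keys below $xk$. The children of $x$ are $F(x)+1,\ldots,F(x+1)$, so it remains to compute $F$. In the first case of Lemma~\ref{lem:reduce}, this is a $\Rank_1$ query. In the second case, keep the same $\ell$, but form the keys with $k$ rounded up to a multiple of $2^\ell$. Then $F(x)$ is one of the numbers $\rho_i$. The rounding adds at most $n$ buckets, so $M2^\ell\le kn+O(n2^\ell)$, and the calculation in that lemma still gives $O(n/K)$.
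\end{proof}

\section{Optimality considerations}\label{sec:lower}

The proof below follows the strategy of P\u{a}tra\c{s}cu and Viola \cite{PV}, who repeatedly publish the cells read by evenly spaced queries. We give it in full because we need it for every universe size.

\begin{theorem}\label{thm:lower}
Let $m\ge2n$ and $w\ge\lg m$. Suppose that a cell probe data structure stores every $n$-subset of $[m]$ in $\B(n,m)+r$ bits and answers $\Select$ with at most $t\ge1$ probes. Then $r+1\ge n/w^{O(t)}$.
\end{theorem}
\begin{proof}
We may assume $t\le w$, since otherwise $w^t\ge n$. Let $S=\{x_1<\cdots<x_n\}$ be uniformly random. We compare it with two other distributions.

First, let $U$ be the uniform distribution on memories of $\B(n,m)+r$ bits. On an invalid memory, a query stops after $t$ probes and gives some answer. Distinct sets have distinct memories, so an event concerning the memory has probability at most $2^{r+1}$ times its $U$-measure.

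Second, let $\nu$ be the distribution of $x_1<x_2<\cdots$ when each nonnegative integer is chosen independently with probability $p=n/m$. Exactly $n$ integers below $m$ are chosen with probability at least $1/(7n)$, by Chebyshev's inequality and the fact that $n$ is a mode. Conditioned on this, they form a uniform $n$-subset. So an event concerning $x_1,\ldots,x_n$ has probability at most $7n$ times its $\nu$-measure.

Under $\nu$ the gaps are independent and geometric, with mean $1/p$ and variance $\tau^2=(1-p)/p^2\ge2$. A sum of $D\ge2$ gaps equals $x$ with probability
\begin{equation}\label{eq:gap}
p\Pr[\mathrm{Bin}(x-1,p)=D-1]=O(p/\sqrt D)=O(1/(\tau\sqrt D)).
\end{equation}
Indeed, either this binomial has variance at least $(D-1)/4$, or its mean is below $(D-1)/2$ and a Chernoff bound applies.

\paragraph{One round.}
We maintain a set $H$ of queries, initially empty and independent of $S$. A cell is \emph{public} if some query in $H$ probes it. Running these queries in a fixed order produces one of at most $2^{P}$ transcripts, where $P=|H|tw$.

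Let $C$ be a large constant and $\epsilon$ a small one. Put $k=\ceil{C(P+r+w)}$ and $D=\floor{n/k}$, and suppose that $D\ge2/\epsilon$. Let $Q_\Delta=\{1+jD+\Delta:j\in[k]\}$, and fix $1\le\Delta\le\epsilon D$. We claim that, with probability at least $1/2$, at least $k/2$ queries of $Q_\Delta$ probe a non-public cell that is also probed by $Q_0$.

Let $a=(a_j)$ and $b=(b_j)$ be the answers to $Q_0$ and $Q_\Delta$. Call $j$ \emph{close} if $|b_j-a_j-\Delta/p|\le4\tau\sqrt\Delta$. Under $\nu$ the indices are close independently, each with probability at least $15/16$. So at least $3k/4$ are close, except with probability $7ne^{-\Omega(k)}\le1/8$.

For a transcript $T$, let $U_T$ be $U$ conditioned on $T$. For $J\subseteq[k]$, let $b_J=(b_j)_{j\in J}$. Write $U_T(a)$, $U_T(b_J)$, $\nu(a)$ and $\nu(b_J)$ for the probabilities of these answer vectors. For fixed $T$ and $J$, the vectors $a$ with $U_T(a)>2^{2k}\nu(a)$ have $\nu$-measure at most $2^{-2k}$, and likewise for $b_J$. Hence, except with probability $7n\cdot2^{P+k+1-2k}\le1/8$, the true answers satisfy
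\begin{equation}\label{eq:fair}
U_T(a)\le2^{2k}\nu(a)\quad\text{and}\quad U_T(b_J)\le2^{2k}\nu(b_J)\qquad\text{for all $T$ and $J$.}
\end{equation}

Suppose that neither exception occurs, but the event in the claim fails. Then there is a set $J$ of at least $k/4$ close indices whose queries in $Q_\Delta$ share no non-public cell with $Q_0$. Under $U_T$ the non-public cells are independent. Summing over pairs of executions, the $U_T$-measure of obtaining $a$ and $b_J$ from disjoint sets of non-public cells is therefore at most $U_T(a)U_T(b_J)$. Now sum over $T$, weighted by $U(T)$, and over all $J$, $a$ and $b_J$ that are close and satisfy \eqref{eq:fair}. The situation just described has probability at most
\[
2^{r+1}\cdot2^k\cdot2^{4k}\cdot\max_{a,\ |J|\ge k/4}\ \nu\{b_J:\text{ every $j\in J$ is close}\},
\]
where $a$ is held fixed inside the maximum.

Reveal the coordinates of $b_J$ in order. Each one after the first exceeds its predecessor by a sum of at least $D$ new gaps, and must fall in a fixed set of at most $9\tau\sqrt\Delta$ integers. By \eqref{eq:gap}, this has conditional probability $O(\sqrt\epsilon)$. For small $\epsilon$ the maximum is thus at most $2^{-7k}$, and the displayed product is at most $1/8$. The claim follows.

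\paragraph{Iterating.}
Let $\Phi$ be the expected number of non-public cells probed by a uniformly random query. Initially $\Phi\le t$. The sets $Q_\Delta$ are disjoint, so adding $Q_0$ to $H$ lowers $\Phi$ by at least $\floor{\epsilon D}k/(4n)\ge\epsilon/16$. After at most $16t/\epsilon$ rounds, we must therefore have $D<2/\epsilon$, that is, $n=O(k)$.

Each round increases $|H|$ by at most $k=O(|H|tw+r+w)$. After $O(t)$ rounds we still have $k\le(r+1)w^{O(t)}$, which proves the theorem.
\end{proof}

\section{Conclusions}\label{sec:concl}

For $m\ge2n$, we have determined the query time of indexable dictionaries up to a constant factor, for every word size and every redundancy between $n^{1-\delta}$ and $n$. In the cell probe model the range extends down to $\min\{w^3,n^\epsilon\}$. The following questions remain.
\begin{enumerate}
\item Can the term $n^{1-\delta}$ be reduced to $n^\epsilon$, or removed, on the word RAM? It comes from the tables and the seed in Lemma~\ref{lem:block}.
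\item Can a representation with these bounds be built in near-linear time? Lemma~\ref{lem:window} does not give an efficient way to find the string $z$.
\item Our lower bound uses only $\Select$. What is the optimal redundancy for sparse sets if only $\Rank$ is required?
\end{enumerate}

\end{document}
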